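\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of Gaunt's bounds for functions of\\ multivariate normal random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the components of $\bW$ be independent standardised sums of independent random variables whose first $p$ moments are normal, and let $\bZ$ be a standard normal vector. For $g$ with derivatives of polynomial growth, Gaunt obtained explicit smooth test function bounds on the distance between $g(\bW)$ and $g(\bZ)$. They are of order $n^{-(p-1)/2}$ in general, and of order $n^{-p/2}$ when $p$ and $g$ are even. We give a short proof that does not use the multivariate Stein equation. It rests on one inequality for an ordinary differential equation, which comes from bounding an affine function at the two ends of an interval. All four of Gaunt's theorems follow, with the stated constants. In dimension $d\geq2$, the first rate is obtained with one derivative fewer than in those theorems, and the second with two fewer.
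\end{abstract}

\section{Introduction}

\subsection{Stein's method for normal approximation}

Stein's method \cite{stein72,stein86} compares a random variable $W$ with $Z\sim N(0,1)$ by way of the equation
\begin{equation}\label{stein}
f'(w)-wf(w)=F(w)-\E F(Z).
\end{equation}
Its solution is smoother than the test function: Daly \cite{daly} proved that $\|f^{(m+1)}\|\leq2\|F^{(m)}\|$ for $m\geq1$, where $\|\cdot\|$ is the supremum norm. The usual substitute for (\ref{stein}) in $\R^d$ is the second order partial differential equation of Barbour \cite{barbour90} and G\"otze \cite{gotze}, for which the analogue of Daly's inequality fails \cite{raic04}.

\subsection{Functions of multivariate normal random variables}\label{setting}

Throughout, $p\geq2$ and $X_{ij}$, $1\leq i\leq n_j$, $1\leq j\leq d$, are independent random variables with $\E X_{ij}^k=\E Z^k$ for $k=1,\ldots,p$. We put
\[
\xi_{ij}=\frac{X_{ij}}{\sqrt{n_j}},\qquad W_j=\sum_{i=1}^{n_j}\xi_{ij},\qquad \bW=(W_1,\ldots,W_d),\qquad n=\min_jn_j,\qquad \mu_r=\E|Z|^r.
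\]
The vector $\bZ=(Z_1,\ldots,Z_d)$ is standard normal and independent of the $X_{ij}$.

Following Gaunt \cite{gaunt}, write $h\in C_b^m(\R)$ if $h^{(m-1)}$ is absolutely continuous and $h',\ldots,h^{(m)}$ are bounded. Put $h_m=\sum_{k=1}^m{m\brace k}\|h^{(k)}\|$, where ${m\brace k}$ counts the partitions of an $m$-set into $k$ blocks. Write $g\in C_P^m(\R^d)$ if, for $1\leq k\leq m$, the partial derivatives of $g$ of order $k$ exist and have modulus at most $P^{k/m}$. The case of interest is
\begin{equation}\label{poly}
P(\bw)=A+B\sum_{k=1}^d|w_k|^{r_k},\qquad A,B,r_k\geq0,\qquad r=\max_kr_k .
\end{equation}
The main result of \cite{gaunt} consists of four explicit bounds on $|\E h(g(\bW))-\E h(g(\bZ))|$ for $h\in C_b^m(\R)$ and $g\in C_P^m(\R^d)$. Their hypotheses and rates are as follows; we return to the constants in Section \ref{secpoly}.
\begin{center}
\begin{tabular}{cccccc}
\hline
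Theorem of \cite{gaunt} & $d$ & symmetry & $m$ & finite moments & rate\\
\hline
3.2 & any & none & $p$ & $r+p+1$ & $n^{-(p-1)/2}$\\
3.3 & $1$ & none & $p-1$ & $r+p+2$ & $n^{-(p-1)/2}$\\
3.4 & any & $p$, $g$ even & $p+2$ & $r+p+2$ & $n^{-p/2}$\\
3.5 & $1$ & $p$, $g$ even & $p$ & $r+p+4$ & $n^{-p/2}$\\
\hline
\end{tabular}
\end{center}

Most of the work in \cite{gaunt} goes into non-uniform estimates for Stein equations. There are three for the solution of the multivariate equation, each with its own argument and one confined to $d=1$. Even $g$ calls for a second equation, driven by a derivative of the first solution, and this is estimated separately through double integral representations. Gaunt and Sutcliffe \cite{gs} keep this plan and sharpen the estimates, using the iterative technique of \cite{dgv}. They obtain weaker moment conditions for $d=1$ and better dependence on the $r_k$.

\subsection{Summary of results}

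Since the components of $\bW$ are independent, we can make them normal one at a time, and each step needs only the ordinary differential equation (\ref{stein}). In Section \ref{sec2} we prove one lemma that bounds three consecutive derivatives of its solution simultaneously, for any monotone dominating function. The resulting bound is again a dominating function, with the same growth rate. The even case therefore needs no new estimate: it follows from a second application of the general one. Nor is there any distinction between $d=1$ and $d\geq2$.

In Section \ref{sec3} we combine the lemma with one Taylor expansion to obtain Theorem \ref{main}. It contains the four rows of the table, and allows $m=p-1$ and $m=p$, respectively, for the two rates in every dimension. Theorem 3.5 of \cite{gaunt} is printed with a factor $1/(p+2)$ that the lemmas used to derive it there do not supply. The appendix, which is needed for nothing else, shows that this factor is valid too. We do not recover the estimates of \cite{gaunt,gs} for the multivariate Stein equation itself, which remain useful for dependent components, and we do not claim to improve every constant of \cite{gs}.

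Several ingredients are known. Successive replacement is due to Lindeberg \cite{lindeberg}, and (\ref{stein}) has been used with other variables as parameters in \cite{pimentel,tudor}. The Taylor expansion is that of \cite{gaunt16,gaunt}. Barbour \cite{barbour86} iterated Stein's equation for smooth functions on $\R$, and the use of parity comes from \cite{gpr,gaunt}. The auxiliary function in Lemma \ref{key} is a derivative of the reflected Mills ratio. Representations involving such functions go back to \cite{stein86,daly}; see \cite{rs} for a recent treatment with pointwise bounds. For $p=2$ and Lipschitz test functions on $\R^d$, the rate $n^{-1/2}$ is known without independence of the components \cite{raic18}. Our contribution is the interval argument of Lemma \ref{key}, and the observation that this lemma alone suffices.

\section{Bounds for derivatives of the solution of the normal Stein equation}\label{sec2}

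\subsection{Preliminary results}

We shall repeatedly use a form of Chebyshev's association inequality. Let $Y\geq0$ be a random variable and let $Q\geq0$ be non-decreasing. If $\psi\leq0$ on $[0,y_0)$, $\psi\geq0$ on $(y_0,\infty)$ and $\E\psi(Y)\geq0$, then
\begin{equation}\label{sign}
\E[\psi(Y)Q(Y)]\geq Q(y_0)\E\psi(Y)\geq0.
\end{equation}
If $\E X^2=1$, $0\leq b\leq b'$ and $b'\geq2$, then $\E|X|^b\leq\E|X|^{b'}$, and so (\ref{sign}) gives
\begin{equation}\label{mono}
\E[|X|^bQ(|X|)]\leq\E[|X|^{b'}Q(|X|)].
\end{equation}

A \emph{dominating function} is a continuous $P:\R^d\to[0,\infty)$ that depends only on $|w_1|,\ldots,|w_d|$, is non-decreasing in each of them, and is $O(1+|\bw|^r)$ for a given $r\geq0$. If $P$ is a dominating function then, with the same $r$, so is
\[
T_jP(\bw)=\E P(w_1,\ldots,w_{j-1},|w_j|+|Z|,w_{j+1},\ldots,w_d).
\]
Let $D^m(P)$ consist of the $F\in C^{m-1}(\R^d)$ whose partial derivatives of order $m-1$ are locally Lipschitz, and whose partial derivatives of order $m$ have modulus at most $P$ almost everywhere. Let $\mathcal S$ consist of the $C^\infty$ functions all of whose derivatives grow at most polynomially.

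The composite form of the test function matters only in the following observation from \cite{gaunt}.

\begin{lemma}\label{chain}
If $h\in C_b^m(\R)$ and $g\in C_P^m(\R^d)$, then $h\circ g\in D^m(h_mP)$.
\end{lemma}

\begin{proof}
The derivatives of $g$ of order less than $m$ are locally Lipschitz. For smooth $h$, the chain rule writes an $m$-th order derivative of $h\circ g$ as a sum over partitions of an $m$-set. A partition with blocks of sizes $b_1,\ldots,b_k$ contributes at most $\|h^{(k)}\|\prod_lP^{b_l/m}=\|h^{(k)}\|P$. For general $h$, mollify $h$, which does not increase $h_m$, and pass to the limit.
\end{proof}

\subsection{A general bound for the solution}

Set
\[
c_{m,0}=\frac1m,\qquad c_{m,1}=\frac1{\sqrt m},\qquad c_{m,2}=2 .
\]

\begin{lemma}\label{key}
Let $m\geq1$, let $v:\R\to\R$ belong to $\mathcal S$, and put $G(y)=v''(y)-yv'(y)-mv(y)$. Suppose that $|G(y)|\leq Q(|y|)$ for all $y$, where $Q$ is non-decreasing. Then, for all $w\in\R$,
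\[
|v^{(s)}(w)|\leq c_{m,s}\,\E Q(|w|+|Z|),\qquad s=0,1,2.
\]
\end{lemma}

\begin{proof}
Fix $w$, put $K=\E Q(|w|+|Z|)$, and consider the affine function
\[
\ell(x)=xv'(w)-mv(w).
\]
We shall find an interval on which $|\ell|\leq K$.

Let $\varphi$ be the standard normal density and let $a(y)=\int_0^\infty u^{m-1}\mathrm e^{uy-u^2/2}\dd u$. Then $a,a',a''>0$. Integration by parts gives $a''=ya'+ma$, and hence
\[
\big(\varphi(av'-a'v)\big)'=a\varphi G,\qquad(\varphi a')'=ma\varphi .
\]
Integrate both identities over $(-\infty,w]$ and divide the first by the second. This yields
\[
\ell(\alpha)=\E G(Y),\qquad\alpha=\frac{ma(w)}{a'(w)},
\]
where $Y$ has density proportional to $a\varphi$ on $(-\infty,w]$.

If $Y\geq-|w|$, then $|G(Y)|\leq Q(|w|)\leq K$. Conditionally on $Y<-|w|$, the law of $|Y|-|w|$ has a density $\rho(u)\propto a(-|w|-u)\mathrm e^{-|w|u}$ with respect to the law of $|Z|$. As $\rho$ is decreasing, (\ref{sign}) with $\psi=1-\rho$ shows that the conditional mean of $Q(|Y|)$ is at most $K$. Thus $|\ell(\alpha)|\leq K$. The same argument, applied to $y\mapsto v(-y)$ at the point $-w$, gives $|\ell(-\beta)|\leq K$ with $\beta=ma(-w)/a'(-w)$. Therefore
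\[
|\ell|\leq K\quad\text{on }[-\beta,\alpha].
\]

Now $\alpha+w=a''(w)/a'(w)>0$, and $aa''\geq(a')^2$ by the Cauchy--Schwarz inequality. So $\alpha(\alpha+w)\geq m$, whence $2\alpha+w\geq2\sqrt m$. Likewise $\beta-w>0$ and $2\beta-w\geq2\sqrt m$. The interval $[-\beta,\alpha]$ thus contains $0$ and $-w$, and has length at least $2\sqrt m$. These three facts give, in turn,
\[
m|v(w)|=|\ell(0)|\leq K,\qquad|v''(w)|=|G(w)-\ell(-w)|\leq2K,\qquad|v'(w)|\leq\frac{2K}{2\sqrt m}.\qedhere
\]
\end{proof}

For $F\in\mathcal S$ on $\R$, Gaussian integration by parts shows that the $t$-derivative of $\E F(tw+\sqrt{1-t^2}Z)$ is $\E(wF'-tF'')(tw+\sqrt{1-t^2}Z)$. Integrating over $t\in(0,1)$, we see that (\ref{stein}) is solved by
\begin{equation}\label{soln}
f(w)=-\int_0^1\E F'(tw+\sqrt{1-t^2}Z)\dd t .
\end{equation}
For $F\in\mathcal S$ on $\R^d$, let $S_jF$ be the result of applying (\ref{soln}) in the $j$-th variable, with the others held fixed. It is immediate from the formula that $S_jF\in\mathcal S$, that $\partial_kS_jF=S_j\partial_kF$ for $k\neq j$, and that $S_jF$ is odd on $\R^d$ if $F$ is even.

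\begin{corollary}\label{factor}
Let $m\geq1$ and $F\in\mathcal S$. If $|\partial_j^mF|\leq P$ for a dominating function $P$, then
\[
|\partial_j^{m+s-1}S_jF|\leq c_{m,s}T_jP,\qquad s=0,1,2.
\]
\end{corollary}

\begin{proof}
Differentiating (\ref{stein}) $m$ times shows that $v=f^{(m-1)}$ satisfies $v''-wv'-mv=F^{(m)}$. Apply Lemma \ref{key} in the $j$-th variable.
\end{proof}

\section{Bounds for the distance between the laws of $g(\bW)$ and $g(\bZ)$}\label{sec3}

\subsection{Preliminary bounds}

Let $\be_j$ be the $j$-th unit vector, and put
\[
\bV_j=(W_1,\ldots,W_j,Z_{j+1},\ldots,Z_d),\qquad\Delta_j(F)=\E F(\bV_j)-\E F(\bV_{j-1}),
\]
so that $\E F(\bW)-\E F(\bZ)=\sum_j\Delta_j(F)$. For a dominating function $P$, define the weighted moments
\[
L_{ij}^q(P)=\E\big[|X_{ij}|^q\,T_jP(W_1,\ldots,W_{j-1},|W_j-\xi_{ij}|+|\xi_{ij}|,Z_{j+1},\ldots,Z_d)\big].
\]
Conditioning on $X_{ij}$ gives $L_{ij}^q(P)=\E[|X_{ij}|^qQ_{ij}(|X_{ij}|)]$ with $Q_{ij}$ non-decreasing, so (\ref{mono}) applies to these moments.

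\begin{lemma}\label{taylor}
Let $q=p+1$, or let $p$ be even and $q=p+2$. Let $s\in\{0,1,2\}$, $m=q-s$ and $F\in\mathcal S\cap D^m(P)$, and suppose that $\E|X_{ij}|^{r+q}<\infty$ for all $i,j$. Then
\[
\Delta_j(F)=\sum_iR_{ij}-\mathbf 1(q=p+2)\sum_i\frac{\E\xi_{ij}^{p+1}}{p!}\,\E\,\partial_j^pS_jF(\bV_j-\xi_{ij}\be_j),
\]
where
\[
|R_{ij}|\leq c_{m,s}\,\frac{q}{(q-1)!}\,\frac{L_{ij}^q(P)}{n_j^{q/2}}.
\]
\end{lemma}

\begin{proof}
Put $f=S_jF$. The derivatives of $F$ of order $k\leq m$ are $O(1+|\bw|^{r+m-k})$. By (\ref{soln}) and Corollary \ref{factor}, $\partial_j^kf=O(1+|\bw|^{r+q-1-k})$ for $k\leq q-1$, so every expectation below exists.

The random function $\phi_i(x)=f(\bV_j+(x-\xi_{ij})\be_j)$ is independent of $\xi_{ij}$. By (\ref{stein}),
\[
\Delta_j(F)=\E[\partial_jf(\bV_j)-W_jf(\bV_j)]=\sum_i\E\big[n_j^{-1}\phi_i'(\xi_{ij})-\xi_{ij}\phi_i(\xi_{ij})\big].
\]
Expand $\phi_i'$ and $\phi_i$ about $0$, with integral remainders involving $\phi_i^{(q-1)}$. The term in $\phi_i(0)$ has mean zero. For $1\leq k\leq q-2$, the coefficient of $\E\phi_i^{(k)}(0)$ is
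\[
\frac{k\E X_{ij}^{k-1}-\E X_{ij}^{k+1}}{k!\,n_j^{(k+1)/2}} .
\]
This vanishes for $k\leq p-1$, because $\E Z^{k+1}=k\E Z^{k-1}$. For $k=p$ even it equals $-\E\xi_{ij}^{p+1}/p!$. The remainder is
\begin{equation}\label{rem}
R_{ij}=\frac{1}{(q-2)!\,n_j^{q/2}}\,\E\int_0^1X_{ij}^{q-2}t^{q-3}(q-2-X_{ij}^2t)\,\phi_i^{(q-1)}((1-t)\xi_{ij})\dd t .
\end{equation}
Corollary \ref{factor} gives
\[
|R_{ij}|\leq\frac{c_{m,s}}{n_j^{q/2}}\bigg(\frac{L_{ij}^{q-2}(P)}{(q-2)!}+\frac{L_{ij}^q(P)}{(q-1)!}\bigg),
\]
and $L_{ij}^{q-2}(P)\leq L_{ij}^q(P)$ by (\ref{mono}).
\end{proof}

\begin{proposition}\label{general}
Let $P$ be a dominating function, $s\in\{0,1,2\}$ and $F\in D^m(P)$.

\emph{(i)} If $m=p+1-s$ and $\E|X_{ij}|^{r+p+1}<\infty$ for all $i,j$, then
\[
|\E F(\bW)-\E F(\bZ)|\leq c_{m,s}\frac{p+1}{p!}\sum_{i,j}\frac{L_{ij}^{p+1}(P)}{n_j^{(p+1)/2}} .
\]

\emph{(ii)} If $p$ and $F$ are even, $m=p+2-s$ and $\E|X_{ij}|^{r+p+2}<\infty$ for all $i,j$, then
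\begin{align*}
|\E F(\bW)-\E F(\bZ)|&\leq\frac{c_{m,s}}{p!}\sum_{i,j}\frac1{n_j^{p/2+1}}\bigg(\frac{p+2}{p+1}L_{ij}^{p+2}(P)+|\E X_{ij}^{p+1}|L_{ij}^1(P)\bigg)\\
&\quad+\frac{3c_{m-1,s}}{p!}\sum_{i,j}\frac{|\E X_{ij}^{p+1}|}{n_j^{(p+1)/2}}\sum_{l,k}\frac{L_{lk}^3(T_jP)}{n_k^{3/2}} .
\end{align*}
\end{proposition}

\begin{proof}
Convolve $F$ with a smooth even probability density supported in $[-\epsilon,\epsilon]^d$. The result lies in $\mathcal S$, is even if $F$ is, and has $m$-th order derivatives dominated by $P(|w_1|+\epsilon,\ldots,|w_d|+\epsilon)$. By dominated convergence as $\epsilon\to0$, we may therefore assume that $F\in\mathcal S$. Part (i) is now Lemma \ref{taylor} with $q=p+1$, summed over $j$.

For (ii) we use Lemma \ref{taylor} with $q=p+2$. It remains to bound $\E H(\bV_j-\xi_{ij}\be_j)$, where $H=\partial_j^pS_jF$. Corollary \ref{factor}, applied to $F$ and to $\partial_kF$, gives
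\[
|\partial_jH|\leq c_{m,s}T_jP,\qquad|\partial_kH|=|\partial_j^pS_j\partial_kF|\leq c_{m-1,s}T_jP\quad(k\neq j).
\]
By the first inequality,
\[
|\E H(\bV_j-\xi_{ij}\be_j)-\E H(\bV_j)|\leq c_{m,s}n_j^{-1/2}L_{ij}^1(P).
\]
Since $c_{m,s}\leq c_{m-1,s}$, the two inequalities together show that $H\in D^1(c_{m-1,s}T_jP)$. Moreover $H$ is odd, so $\E H(\bZ)=0$. Lemma \ref{taylor} with $(p,q,s)=(2,3,2)$ now gives
\[
|\E H(\bV_j)|\leq\sum_{k\leq j}|\Delta_k(H)|\leq3c_{m-1,s}\sum_{l,k}\frac{L_{lk}^3(T_jP)}{n_k^{3/2}}.\qedhere
\]
\end{proof}

\subsection{The approximation theorem for polynomial $P$}\label{secpoly}

From now on $P$ is given by (\ref{poly}). To express the bounds in the terms used in \cite{gaunt}, put
\[
M_{ij}(q,\nu)=\E|X_{ij}|^q\bigg[A+B\sum_{k=1}^d\nu^{r_k}\big(2^{r_k}\E|W_k|^{r_k}+(\nu-1)\mu_{r_k}\big)\bigg]+\frac{(2\nu)^{r_j}B}{n_j^{r_j/2}}\E|X_{ij}|^{q+r_j}.
\]

\begin{lemma}\label{moments}
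For $q\geq2$ and all $i,j,k$, we have $L_{ij}^q(P)\leq M_{ij}(q,2)$ and $L_{ij}^q(T_kP)\leq M_{ij}(q,3)$.
\end{lemma}

\begin{proof}
Let $\nu=2$ in the first case and $\nu=3$ in the second. Each argument of $P$ is a sum of at most $\nu$ terms, of which at most $\nu-1$ are distributed as $|Z|$. Separate them by the inequality $(x_1+\cdots+x_\nu)^b\leq\nu^b\sum_lx_l^b$. Dropping the indices $i,j$ and writing $b=r_j$, it remains to show that
\[
\E\big[|X|^q(|W-\xi|+|\xi|)^b\big]\leq2^b\big(\E|X|^q\,\E|W|^b+n_j^{-b/2}\E|X|^{q+b}\big).
\]
For $b\geq1$ this follows from independence and Jensen's inequality $\E|W-\xi|^b\leq\E|W|^b$. For $b<1$ and fixed $x\geq0$, subadditivity and concavity give $\E(|W-\xi|+x)^b\leq\E|W|^b+(n_j^{-1/2}+x)^b$. So the left-hand side is at most
\[
\E|X|^q\,\E|W|^b+n_j^{-b/2}\E[|X|^q(1+|X|)^b].
\]
Now use the tangent line bound $(1+x)^b\leq(2x)^b+b(2x)^{b-1}(1-x)$ and $\E|X|^{q+b-1}\leq\E|X|^{q+b}$.
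\end{proof}

Lemmas \ref{chain} and \ref{moments}, together with $L_{ij}^1\leq L_{ij}^{p+2}$, turn Proposition \ref{general} into our main theorem.

\begin{theorem}\label{main}
Let $P$ be given by (\ref{poly}), and let $d\geq1$, $s\in\{0,1,2\}$, $h\in C_b^m(\R)$ and $g\in C_P^m(\R^d)$.

\emph{(i)} If $m=p+1-s$ and $\E|X_{ij}|^{r+p+1}<\infty$ for all $i,j$, then
\begin{equation}\label{main1}
|\E h(g(\bW))-\E h(g(\bZ))|\leq c_{m,s}h_m\frac{p+1}{p!}\sum_{i,j}\frac{M_{ij}(p+1,2)}{n_j^{(p+1)/2}} .
\end{equation}

\emph{(ii)} If $p$ and $g$ are even, $m=p+2-s$ and $\E|X_{ij}|^{r+p+2}<\infty$ for all $i,j$, then
\begin{align}
|\E h(g(\bW))-\E h(g(\bZ))|\leq\frac{h_m}{p!}\bigg\{&c_{m,s}\sum_{i,j}\bigg(\frac{p+2}{p+1}+|\E X_{ij}^{p+1}|\bigg)\frac{M_{ij}(p+2,2)}{n_j^{p/2+1}}\nonumber\\
&+3c_{m-1,s}\sum_{i,j}\frac{|\E X_{ij}^{p+1}|}{n_j^{(p+1)/2}}\sum_{l,k}\frac{M_{lk}(3,3)}{n_k^{3/2}}\bigg\}.\label{main2}
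\end{align}
\end{theorem}

\begin{corollary}\label{recover}
Theorems 3.2--3.5 of \cite{gaunt} hold, with the constants stated there.
\end{corollary}

\begin{proof}
We compare term by term, using (\ref{mono}) and the inequality $\mu_{r+1}\geq\mu_1\mu_r\geq\frac34\mu_r$, which follows from (\ref{sign}).

The bound of Theorem 3.2 is obtained from (\ref{main1}) with $s=1$ by replacing $c_{p,1}<\frac34$ by $1$, replacing $\mu_{r_k}$ by $\mu_{r_k+1}$, and adding non-negative terms. The bound of Theorem 3.4 is obtained from (\ref{main2}) with $s=0$ by replacing $3c_{p+1,0}\leq1$ by $\frac32$, replacing $\mu_{r_k}$ by $\mu_{r_k+1}$ in $M(3,3)$, and adding non-negative terms. In neither case does the bound decrease.

For $d=1$ we drop the index $j$. The bounds of Theorems 3.3 and 3.5 are, respectively,
\[
\frac{(p+1)h_{p-1}}{p!\,n^{(p+1)/2}}\sum_i\mathcal B_i(p+1)
\]
and
\begin{equation}\label{printed}
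\frac{h_p}{p!\,n^{p/2+1}}\bigg\{\frac1{p+2}\sum_i\bigg(\frac{p+2}{p+1}+|\E X_i^{p+1}|\bigg)\mathcal B_i(p+2)+\frac3{2n}\sum_{i,l}|\E X_i^{p+1}|\,\mathcal C_l\bigg\},
\end{equation}
where
\begin{align*}
\mathcal B_i(q)&=3A\E|X_i|^q+2^rB\Big(2^{r+1}\E|X_i|^q\big(\E|W|^{r+1}+\E|W|^r\big)\\
&\qquad+4\mu_{r+1}\E|X_i|^{q+1}+2^{r+2}n^{-r/2}\E|X_i|^{r+q+1}\Big),\\
\mathcal C_l&=10A\E|X_l|^{p+2}+3^{r+1}B\Big(2^{r+1}\E|X_l|^{p+2}\big(2\E|W|^{r+2}+\E|W|^r\big)\\
&\qquad+16\mu_{r+1}\E|X_l|^{p+4}+2^{r+3}n^{-r/2}\E|X_l|^{r+p+4}\Big).
\end{align*}
We have $2M_i(q,2)\leq\mathcal B_i(q)$ and $4M_l(3,3)\leq\mathcal C_l$. Thus (\ref{main1}) with $s=2$ gives Theorem 3.3. Likewise (\ref{main2}) with $s=2$ gives (\ref{printed}) without the factor $1/(p+2)$, which is the form that Lemmas 3.3 and 3.4 of \cite{gaunt} lead to. The factor is supplied in Appendix \ref{app}.
\end{proof}

\subsection{Examples}

In these examples all the $X_{ij}$ have the law of $X$.

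\subsubsection{Powers: $g(w)=w^q$}

As noted in \cite{gaunt}, powers show that the two rates are optimal. Take $d=1$, $h(w)=w$ and $q\in\{p+1,p+2\}$. The cumulants of $W$ up to order $p$ are normal, and the cumulant of order $p+1$ enters $\E W^{p+2}$ only multiplied by $\E W=0$. Hence $\E W^q-\E Z^q$ is the $q$-th cumulant of $W$, which equals $n^{1-q/2}(\E X^q-\E Z^q)$. The case $q=p+1$ also shows that part (ii) requires $p$ to be even.

\subsubsection{Products: $g(u,v)=uv$}

Proposition \ref{general}(i), with $p=s=2$ and $P(u,v)=|u|+|v|$, gives the Wasserstein bound
\[
d_{\mathrm W}\big(\mathcal L(W_1W_2),\mathcal L(Z_1Z_2)\big)\leq\sum_{j=1}^2\bigg(\frac{9\E|X|^3}{\sqrt{n_j}}+\frac{3\E X^4}{n_j}\bigg).
\]
Theorem \ref{main}(ii), with $P(u,v)=1+u^2+v^2$, gives the rate $n^{-1}$ when $h\in C_b^2(\R)$ and $\E X^6<\infty$. Theorem 3.4 of \cite{gaunt} requires $h\in C_b^4(\R)$ and $\E X^8<\infty$ for this rate.

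\appendix
\section{The factor $1/(p+2)$ in (\ref{printed})}\label{app}

Let $d=1$, $s=2$, $m=p$ be even, and $h_p=1$. Write $\mathcal B_i=\mathcal B_i(p+2)$ and $L_i^q=L_i^q(P)$. We may assume that $F=h\circ g\in\mathcal S$, since mollification changes $A$ and $B$ by arbitrarily small amounts. The proof of Proposition \ref{general}(ii) gives
\[
|\E F(W)-\E F(Z)|\leq\Big|\sum_iR_i\Big|+\frac1{p!\,n^{p/2+1}}\sum_i|\E X_i^{p+1}|\bigg(2L_i^1+\frac6n\sum_lM_l(3,3)\bigg).
\]
So it suffices to prove that
\begin{equation}\label{goal}
\Big|\sum_iR_i\Big|\leq\frac{\sum_i\mathcal B_i}{(p+1)!\,n^{p/2+1}},\qquad 2L_i^1\leq\frac{\mathcal B_i}{p+2}+\frac32\min_l\big(\mathcal C_l-4M_l(3,3)\big).
\end{equation}
We do this by retaining some of the cancellation in (\ref{rem}).

\medskip\noindent\emph{The case $p\geq4$.}
Apply (\ref{sign}) with $\psi(x)=x^p-(p-1)x^{p-2}$ to the functions $Q_i(x)$ and $x^2Q_i(x)$. This gives $L_i^p\geq(p-1)L_i^{p-2}$ and $L_i^{p+2}\geq(p-1)L_i^p$. Hence
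\[
L_i^{p+2}\geq(p-1)^2L_i^{p-2}\geq(p+2)L_i^1 .
\]
Next insert into (\ref{rem}) the inequality $|p-z|\leq z-p+p^2/(2z)$, valid for $z>0$. As $p^2\leq2(p-1)^2$,
\[
|R_i|\leq\frac2{p!\,n^{p/2+1}}\bigg(\frac{L_i^{p+2}}{p+1}-L_i^p+\frac{p^2}{2(p-1)}L_i^{p-2}\bigg)\leq\frac{2L_i^{p+2}}{(p+1)!\,n^{p/2+1}} .
\]
Since $2L_i^{p+2}\leq\mathcal B_i$, both parts of (\ref{goal}) follow.

\medskip\noindent\emph{The case $p=2$.}
Put $\kappa=\frac23\,4^r\E|W|^r+\frac43\,2^r\mu_{r+1}$ and $\lambda=\max(1,4^{r-1})$. We have $\kappa\geq2^r$, because $\mu_{r+1}=\mu_12^{r/2}\Gamma(1+r/2)\geq\mu_1$. By convexity if $r\geq1$, and by subadditivity and concavity if $r<1$,
\[
Q_i(x)=A+B\,\E\big(|W-\xi_i|+n^{-1/2}x+|Z|\big)^r\leq\bar Q(x):=A+B\kappa+B\lambda n^{-r/2}x^r .
\]
Directly from the definitions,
\begin{gather}
\E[|W|T_1P(W)]\leq A+B\kappa+2^rB\,\E|W|^{r+1},\label{a1}\\
\mathcal B_i\geq3\E[X_i^4\bar Q(|X_i|)]+2^{2r+1}B\,\E|W|^{r+1},\qquad\mathcal C_l-4M_l(3,3)\geq6A+3B\kappa.\label{a2}
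\end{gather}

Now $2L_i^1\leq2A+2B\kappa+2B\lambda n^{-r/2}\E|X_i|^{r+1}$. The last term is at most $\mathcal B_i/4$ if $r\geq1$, and at most $2B\kappa$ if $r<1$. With (\ref{a2}), this proves the second part of (\ref{goal}).

For the first part, note that $\E[Wf''(W)]=n^{-1}\sum_i\E\int_0^1X_i^2\phi_i'''((1-t)\xi_i)\dd t$. Thus (\ref{rem}) can be written as
\begin{equation}\label{shift}
\sum_iR_i=\frac1{2n^2}\sum_i\E\int_0^1X_i^2\big(2t-X_i^2t^2-\tfrac12\big)\phi_i'''((1-t)\xi_i)\dd t+\frac{\E[Wf''(W)]}{4n}.
\end{equation}
The function $\chi(y)=\int_0^1|2t-yt^2-\frac12|\dd t$ is convex, with $\chi(0)=\frac58$, $\chi(1)=\frac{\sqrt2}3-\frac16<0.305$, and $\chi(y)=\frac y3-\frac12$ for $y\geq2$. On $[0,1]$, $[1,2]$ and $[2,\infty)$, therefore, $y\chi(y)$ is at most
\[
y(0.625-0.32y),\qquad0.305+0.167(y-1),\qquad\tfrac13y^2-\tfrac12y,
\]
respectively. Each of these is at most $\frac12(y-1)^2+0.32$. Corollary \ref{factor} gives $|f'''|\leq2T_1P$ and $|f''|\leq T_1P/\sqrt2$, and $1/(4\sqrt2)<0.18$. Hence (\ref{shift}) yields
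\begin{align*}
n^2\Big|\sum_iR_i\Big|&\leq\sum_i\Big\{\E\big[\big(\tfrac12X_i^4-X_i^2+0.82\big)\bar Q(|X_i|)\big]+0.18\,\E[|W|T_1P(W)]\Big\}\\
&\leq\sum_i\Big\{\tfrac12\E[X_i^4\bar Q(|X_i|)]+0.18\cdot2^rB\,\E|W|^{r+1}\Big\}\leq\frac16\sum_i\mathcal B_i .
\end{align*}
The second step uses (\ref{a1}) and $\E[X_i^2\bar Q(|X_i|)]\geq\E\bar Q(|X_i|)\geq A+B\kappa$, and the third uses (\ref{a2}). This proves (\ref{goal}). \qed

\end{document}
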